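\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The Optimal Speed and the Second-Order Threshold\\ of the Biased Hamilton Cycle Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for an absolute constant $C$ and all large $n$, Maker can build a Hamilton cycle of $K_n$ in $n+Cb$ turns against any bias $b\le \frac{n}{\ln n+C}$. Both bounds are best possible apart from the value of $C$. In particular, we show that the threshold bias of the game is $\frac{n}{\ln n}-\Theta\big(\frac{n}{(\ln n)^2}\big)$.
\end{abstract}

\section{Introduction}

In the Hamilton cycle game with bias $b$, Breaker and Maker take turns claiming free edges of $K_n$. Breaker starts and claims $b$ edges per turn, while Maker claims one. Maker's aim is to own every edge of some Hamilton cycle, and Breaker's is to stop her. The largest $b$ for which Maker has a winning strategy is the \emph{threshold bias}.

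The game goes back to Chv\'atal and Erd\H{o}s~\cite{CE78}, who showed that a bias of $(1+o(1))\frac{n}{\ln n}$ lets Breaker isolate a vertex. Gebauer and Szab\'o~\cite{GS09} proved that Maker can achieve connectivity, or any fixed minimum degree, against a bias of $\frac{n}{\ln n}-(1+o(1))\frac{n\ln\ln n}{(\ln n)^2}$. Building on their work, Krivelevich~\cite{Kri11} showed that she can obtain a Hamilton cycle, in $14n$ turns, against a bias of $(1-o(1))\frac{n}{\ln n}$.

As for speed, Hefetz and Stich~\cite{HS09} showed that the game with $b=1$ lasts $n+1$ turns under optimal play. Mikala\v{c}ki and Stojakovi\'c~\cite{MS18} proved that Breaker can always hold out for $n+\frac b2$ turns. They also proved that Maker needs only $n+O(b^2\ln b)$ turns when $2\le b=o(\frac{\ln n}{\ln\ln n})$, and $n+O(b^2(\ln n)^5)$ turns when $b$ is at most a small multiple of $\sqrt{n/(\ln n)^5}$. They asked whether the number of turns beyond $n$ is linear in $b$. The closest result to ours is due to Brustle, Clusiau, Narayan, Ndiaye, Reed and Seamone~\cite{B+20}: for some constant $C$, Maker wins in $n+\frac{Cn}{\sqrt{\ln n}}$ turns if $b\le\frac{n}{\ln n}-\frac{Cn}{(\ln n)^{3/2}}$.

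We reduce both error terms of that theorem to their true order, and answer the question of Mikala\v{c}ki and Stojakovi\'c.

\begin{theorem}\label{t:main}
There is a constant $C$ with the following property. If $n$ is large enough and $1\le b\le\frac{n}{\ln n+C}$, then Maker can win the Hamilton cycle game with bias $b$ within $n+Cb$ turns.
\end{theorem}

The number of turns is optimal up to the value of $C$, by the lower bound of~\cite{MS18}. Our second result shows that the same is true of the range of $b$. Here $\gamma=0.577\ldots$ is Euler's constant.

\begin{theorem}\label{t:breaker}
Let $d\in\{0,1\}$ and $\epsilon>0$. If $n$ is large enough and $b\ge\frac{n}{\ln n+\gamma+d-\epsilon}$, then Breaker can ensure that some vertex ends the game with degree at most $d$ in Maker's graph.
\end{theorem}

Hence the threshold bias is $\frac{n}{\ln n}-\Theta\big(\frac{n}{(\ln n)^2}\big)$. The same follows for the connectivity game and, for even $n$, the perfect matching game, so Theorem~\ref{t:main} also improves the connectivity bound of~\cite{GS09}. If both players claim edges at random, the Hamilton cycle game changes hands at bias $\frac{n}{\ln n+\ln\ln n+O(1)}$, by~\cite{KS83}. Thus optimal and random play differ in the second term. We do not determine the constant in that term, and make no attempt to optimize $C$.

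Section~\ref{sec:sketch} describes the ideas and their sources, and Section~\ref{sec:strategy} gives Maker's strategy. We count her turns in Section~\ref{sec:time} and show in Section~\ref{sec:verify} that she can follow the strategy to a win. Theorem~\ref{t:breaker} is proved in Section~\ref{sec:breaker}.

We use the following notation. The vertex set is $V$, and $B$ and $M$ are the current graphs of Breaker and Maker. For a graph $G$, we write $d_G(v)$ for the degree of $v$ and $e_G(X)$ for the number of edges inside $X$. A \emph{round} is a turn of Breaker followed by one of Maker. Unless we say otherwise, turns are Maker's.

\section{A Proof Sketch}\label{sec:sketch}

We keep the plan of~\cite{B+20}. Maker covers most vertices by few paths and attaches their ends to a small expander. She then finishes as in~\cite{Kri11}, using rotations of P\'osa~\cite{Pos76} that are restricted so as not to break the paths. In our version there are only $O(b)$ paths, and the expander has $O(b)$ vertices and is built after them.

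Maker must also rescue path ends that Breaker attacks. For this we use the averaging argument of Gebauer and Szab\'o~\cite{GS09}. It shows that if she watches $O(b)$ vertices at a time, then Breaker adds at most $b\ln b+O(b)$ edges at any one of them before she has dealt with it. She can therefore leave a vertex unwatched until its degree in $B$ is about $b\ln(n/b)$, but no longer. To keep the watched set so small, almost all her edges must be useful at \emph{both} ends. Breaker could prevent this by making the vertices that most need an edge into a large clique of his own.

The main new idea deals with this obstacle. Maker decides which vertices need an edge by placing \emph{marks}, about two per round. Half of the marks are placed greedily, as in the cup-emptying game of Dietz and Sleator~\cite{DS87}. The other half are placed at random on the ends of Breaker's latest edges. A potential function shows that the mixture controls degrees as well as the greedy rule does, up to an additive $O(b)$. The random marks keep the relevant part of $B$ sparse, so the marked vertices can be paired up. For smaller $b$, degrees are not an issue and a deterministic rule suffices. Like the rule in~\cite{MS18}, it favours path ends around which $B$ is dense.

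A threatened end may have no free edge to another end. Maker then attaches it to the interior of a path and cuts that path next to a vertex of low degree, a move also used in~\cite{MS18}. This wastes a turn, and we show that it happens only $O(b)$ times.

Breaker's strategy is that of~\cite{CE78}: he builds a clique untouched by Maker and then plays the box game. The gain comes from building the clique in a random order, which gives each of its vertices degree about $b\ln(n/b)$ before the box game begins.

\section{Maker's strategy}\label{sec:strategy}

Let $K=10^{11}$. Choose integer constants $C_1$, $C_2$, $C$ in this order, each sufficiently large in terms of those before it, and let $n$ be large. We call $b$ \emph{large} if $b>\frac{n}{2\ln n}$ and \emph{small} otherwise. Put
\[
k=C_2b,\qquad L=\lceil\ln(n/b)\rceil,\qquad
\tau=\begin{cases}Lb&\text{if $b$ is large,}\\ \lceil n/4\rceil&\text{if $b$ is small.}\end{cases}
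\]
In both cases $3Kb<\tau\le n/3$. Maker concedes if she cannot follow an instruction, or if she has not won after $2n$ rounds. All our statements concern the play up to that point. In particular,
\begin{equation}\label{e:few}
\text{for every $D>0$, at most $4bn/D$ vertices have $d_B(v)\ge D$.}
\end{equation}
If told to pass, or to claim an edge she already owns, Maker claims any free edge.

She maintains a spanning subgraph $F$ of $M$ whose components are paths. Initially $F$ has no edges, and it changes only when we say so. A vertex is \emph{open} if $d_F(v)\le1$ and \emph{closed} otherwise. Two open vertices $u,v$ \emph{can be joined} if they lie on different paths of $F$ and $uv\notin B$. To \emph{join} them, Maker claims $uv$ and adds it to $F$.

\subsection{Jobs and emergencies}

Maker watches vertices by means of \emph{jobs}, which are disjoint sets of open vertices. A job starts as a single vertex, its \emph{root}, which at that moment has $d_B\le\tau$. A vertex leaves its job when it becomes closed, and a job ends when it is empty. In Phase~2 some open vertices will be \emph{settled}, and their jobs cancelled. A vertex is \emph{reserved} if it is in a job or settled.

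Maker processes Breaker's edges one at a time. When the degree in $B$ of an open unreserved vertex reaches $\tau$, she starts a job at it. The \emph{load} $\ell(J)$ of a job $J$ is initially $0$, and each new edge of Breaker raises it by the number of ends that edge has in $J$. The \emph{danger} of $J$ is
\[
\partial(J)=\ell(J)-2b\cdot(\text{the number of times $J$ has been served}),
\]
where serving is defined in Case~1 below.

A \emph{switch} at a vertex $v$ of a job $J$ is the following move. Maker chooses a closed vertex $w$ with $vw\notin B$, and an unreserved neighbour $w'$ of $w$ in $F$. If $w$ is on the same path as $v$, then $w'$ must be its neighbour on the side of $v$. Subject to this she minimizes $d_B(w')$. She claims $vw$ and replaces $F$ by $F+vw-ww'$. This is again a union of paths, in which $d_F(v)$ has risen by one, $d_F(w')$ has fallen by one, and all other degrees are unchanged. Then:
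\begin{itemize}
\item if $d_B(w')\le100b$, we say that $w'$ is \emph{released};
\item if $100b<d_B(w')\le n/2$, $v$ is the root of $J$ and $d_B(v)>3n/4$, then $w'$ is added to $J$;
\item in any other case Maker concedes.
\end{itemize}

Each turn falls under one of two cases.

\medskip\noindent\textbf{Case 1 (emergency turn):} \emph{Some job has danger at least $Kb$.}

\noindent Maker \emph{serves} a job of maximum danger, by picking any vertex $v$ in it and moving as follows. In Phase~1 she joins $v$ to another vertex if she can, and otherwise switches at $v$. In Phase~2 she always switches at $v$.

\medskip\noindent\textbf{Case 2 (ordinary turn):} \emph{Every job has danger less than $Kb$.}

\noindent Maker follows the instructions for the current phase, given below.

\medskip
The first turn is ordinary. We record four consequences of the definitions.
\begin{enumerate}
\item[(J1)] At most three vertices ever belong to a given job, and it is served at most six times. Indeed, only a switch at the root adds a vertex, and $d_F$ never falls at a reserved vertex.
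\item[(J2)] A job of load at most $n/4$ has never contained a vertex other than its root, since $\tau+n/4<3n/4$. At an ordinary turn every job has load less than $(K+12)b\le2Kb$, and so consists of its root.
\item[(J3)] If a period starts with at most $g$ jobs, and a total load of $\lambda$ is added during it, then it contains at most $6(g+\frac{\lambda}{Kb})$ emergency turns. This is because a new job needs load $Kb$ before it is served.
\item[(J4)] If there are at most $g$ jobs just after an ordinary turn, then at most $12g$ consecutive emergency turns follow. Indeed, by (J3) their number $T$ satisfies $T\le6g+12T/K$.
\end{enumerate}

\subsection{Phase 1: Building the paths}

\noindent\textbf{Large bias.} Maker keeps a set $U$, initially $V$, to which no vertex ever returns. When Breaker claims an edge, each of its ends that lies in $U$ receives a \emph{hit}. Let $H$ be the graph of those edges of Breaker that give hits to both their ends. Write $h(v)$ and $\mu(v)$ for the numbers of hits and \emph{marks} that $v$ has received, and call $y(v)=h(v)/b-2\mu(v)$ the \emph{height} of $v$. Marks are given in two ways:
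\begin{itemize}
\item after each hit, the vertex hit gets a \emph{random} mark with probability $\frac1{2b}$, independently of everything before;
\item after every $2b$-th hit of the game and its random choice, a highest vertex of $V$ gets a \emph{greedy} mark.
\end{itemize}
The \emph{quota} $q(v)$ is $2$ if $h(v)=\tau$, and $\min\{\mu(v),2\}$ otherwise. Once an edge has been processed, each vertex of $U$ with quota $2$ leaves $U$ and becomes the root of a job, which we call a \emph{quota job}. A vertex also leaves $U$ if it becomes closed or is the vertex $w'$ of a switch. A released vertex at once becomes the root of a job.

Thus $d_B(v)=h(v)$ on $U$, and every open vertex is either in $U$ or in a job. A vertex $v$ is \emph{pending} if it is in a job, or if $v\in U$ and $d_F(v)<q(v)$. At an ordinary turn Maker does the first of the following that applies.
\begin{enumerate}
\item If $|U|\le C_1b$, she begins Phase~2.
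\item If two pending vertices can be joined, she joins them.
\item Otherwise she makes any join.
\end{enumerate}

\noindent\textbf{Small bias.} Here a job is started only when a degree reaches $\tau$. Each vertex begins with two \emph{tokens}, and loses one (if it has any) whenever $d_F(v)$ rises. So $v$ has at most $2-d_F(v)$ tokens, and each path of $F$ has at most two. Let $G$ be the graph on the remaining tokens in which two tokens are adjacent if their vertices are adjacent in $B$. A \emph{cherry} is a path with two edges in $G$, not necessarily induced. At an ordinary turn Maker proceeds as follows.
\begin{enumerate}
\item If at most $300b$ tokens remain, she begins Phase~2.
\item Otherwise she takes a token $z$ lying in the largest number of cherries.
\begin{enumerate}
\item If the vertex of $z$ can be joined to a vertex with a token, she joins them, and $z$ is one of the two tokens lost.
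\item If not, she \emph{discards} $z$ and passes.
\end{enumerate}
\end{enumerate}

\subsection{Phase 2: Linking the paths}

Throughout this phase, Maker immediately starts a job at every open unreserved vertex. She uses her ordinary turns to carry out four steps, and concedes if they need more than $3\cdot10^9k$ ordinary turns.

\medskip\noindent\textbf{Step 1.} She chooses $k$ disjoint subpaths of $F$, each consisting of $1002$ closed vertices with $d_B\le10^4b$, and deletes their edges from $F$. Let $S_0$ be the set of their $1000k$ inner vertices, which are now isolated in $F$. This step takes no turns.

\medskip\noindent\textbf{Step 2.} A \emph{bad pair} is a pair of disjoint $k$-subsets of $S_0$ with no edge of $M$ between them. While there is a bad pair, Maker claims a free edge inside $S_0$ that destroys as many bad pairs as possible.

At the first ordinary turn with no bad pair, let $S_1$ be the set of vertices of $S_0$ that are still isolated in $F$. Let $Z$ be a largest subset of $S_1$ such that $|Z|\le2k$ and $Z$ has at most $5|Z|$ $M$-neighbours in $S_1\setminus Z$. Maker settles the vertices of $S=S_1\setminus Z$.

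\medskip\noindent\textbf{Step 3.} While there is a job, Maker picks one and considers its root $v$.
\begin{enumerate}
\item If $d_B(v)>3Kb$, she switches at $v$.
\item Otherwise she claims an edge from $v$ to a vertex of $S$ not yet used in this step. If this is the sixth such edge from $v$, she settles $v$.
\end{enumerate}

\noindent\textbf{Step 4.} Every open vertex is now settled, so there are no more jobs and $F$ no longer changes. Let $W$ be the set of open vertices. A \emph{link} is the pair of ends of a path of $F$ with at least one edge. The links form a matching in $W\setminus S$. Let $\Gamma$ be the graph on $W$ consisting of the links and the current edges of $M[W]$. A path or cycle of $\Gamma$ is \emph{proper} if it contains every link that meets it. Replacing each link by its path turns a proper Hamilton cycle of $\Gamma$ into a Hamilton cycle of $M$.

Until $\Gamma$ has a proper Hamilton cycle, Maker finds a longest proper path whose ends are not adjacent in $B$, and claims the edge between them.

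\section{Analyzing the length of the game}\label{sec:time}

Fix a deterministic strategy for Breaker. Probabilities refer to the random marks.

\begin{theorem}\label{t:one}
With probability $1-o(1)$ the following hold. Phase~1 has at most $n+C_1b$ turns, and at most $C_1b$ vertices are reserved at any time during it. Maker does not concede at any of its ordinary turns. If she reaches Phase~2, she does so with at most $2C_1b$ open vertices.
\end{theorem}

\begin{theorem}\label{t:two}
If the conclusions of Theorem~\ref{t:one} hold, then Phase~2 has at most $k$ emergency turns and at most $4\cdot10^9k$ turns in all. Moreover, $\sum_v(2-d_F(v))\le2003k$ throughout Phase~2.
\end{theorem}

For large bias we need two lemmas about Phase~1, which are proved at the end of this section.

\begin{lemma}\label{l:quota}
Let $b$ be large. With probability $1-o(1)$, in every period containing $h$ hits the sum $\sum_{v\in V}q(v)$ grows by at most $h/b+50b$.
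\end{lemma}

\begin{lemma}\label{l:sparse}
Let $b$ be large. With probability $1-o(1)$, the following hold for all $X\subseteq V$.
\begin{enumerate}
\item[(a)] $e_H(X)\le41b|X|$.
\item[(b)] If $j\ge41$ is an integer and $|X|\le16jb$, then at most $640be^{-j/8}+16n^{3/4}$ vertices have $3jb$ or more $H$-neighbours in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:one} for large bias]
Assume the conclusions of both lemmas. We first show that
\begin{equation}\label{e:join}
\text{at an ordinary turn, among any $10Kb$ open vertices some two can be joined.}
\end{equation}
Let $X$ be a set of $10Kb$ open vertices. Charge each edge of $B[X]$ not in $H$ to an end $v$ that was outside $U$ when the edge was claimed. By (J2), $v$ is now the root of a job of load less than $2Kb$. If it is a quota job, every edge charged to $v$ counts towards its load. Otherwise the job began when $v$ was released, so $d_B(v)\le100b+2Kb$. With Lemma~\ref{l:sparse}(a) we get $e_B(X)\le3Kb|X|$. At most $|X|/2$ pairs in $X$ lie on a common path of $F$. As $3Kb|X|+|X|/2<\binom{|X|}2$, this proves \eqref{e:join}. In particular, Maker can always move at an ordinary turn.

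\medskip\noindent\emph{The number of reserved vertices.} Consider the backlog
\[
Q=\sum_{v\in U}\max\{q(v)-d_F(v),0\}+\sum_{v\text{ reserved}}(2-d_F(v)).
\]
Each pending vertex contributes $1$ or $2$, and no other vertex contributes. In Breaker's turns, $Q$ grows by no more than $\sum_vq(v)$ does. An emergency turn raises $Q$ by at most $2$, and joining two pending vertices lowers it by $2$.

Fix a moment of Phase~1. Go back to just after the last ordinary turn at which no two pending vertices could be joined, or to the start of the game if there is none. By \eqref{e:join}, both $Q$ and the number of jobs were then at most $Q_0=20Kb$. Suppose that since then there have been $T$ turns, of which $E$ were emergencies, and that Breaker has caused $h$ hits and added load $\lambda$. No end of an edge gives both a hit and load, so $h+\lambda\le2b(T+1)$. By Lemma~\ref{l:quota} and (J3),
\begin{align*}
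Q&\le Q_0+\frac hb+50b-2(T-E)+2E\\
&\le Q_0+52b-\frac\lambda b+24\Big(Q_0+\frac{\lambda}{Kb}\Big)\le600Kb.
\end{align*}
So at most $R_1=600Kb\le C_1b$ vertices are ever reserved, and Phase~2 starts with at most $C_1b+R_1\le2C_1b$ open vertices.

\medskip\noindent\emph{The number of switches.} Every turn is a join or a switch. A join adds an edge to $F$ and a switch preserves the number of edges, so there are fewer than $n$ joins. We show that there are at most $b$ switches.

Let \emph{stage $i$} consist of the ordinary turns of Phase~1 at which $2^ib<|U|\le2^{i+1}b$, together with the run of emergency turns following each of them. The turns of a stage are consecutive, and a nonempty stage has $2^i\ge C_1/2$. Fix such a stage and put $m=2^ib<n$. Suppose it has $T$ turns, of which $\sigma_i$ are switches. At its start there are at most $2m+R_1\le3m$ open vertices, and hence at most $3m$ paths, so $T\le3m+\sigma_i$. Each turn closes at most two vertices, and all but $R_1$ open vertices are in $U$. So (J4) gives $|U|\ge m-27R_1\ge0.9m$ throughout the stage.

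For $x\ge K$, let $t(x)$ be the number of turns of the stage that serve a job of danger at least $xb$. Consider a job served in the stage with danger at least $2xb$. Since its danger was last below $xb$, which was during the stage, it has gained load at least $xb$. Each turn of Breaker that supplied some of this load is followed by a turn counted by $t(x)$. So there are at most $2b\,t(x)/(xb)$ such jobs, and (J1) gives $t(2x)\le12t(x)/x$. Applying this twice, with $x=2^{i-5}$, we find that at most
\[
t(4x)\le72T/x^2\le2^{17-2i}T
\]
turns of the stage serve a job of danger at least $m/8$.

Any other switch of the stage is made at a vertex $v$ whose job has load at most $m/8+12b\le m/4$. By (J2), $v$ is the root. As no join at $v$ is possible, $v$ has at least $|U|-1\ge3m/4$ neighbours in $U$ in the graph $B$. At least $m/2$ of these edges were claimed before the job began. Since $m/2>100b$, it is a quota job, and so these edges are in $H$. Apply Lemma~\ref{l:sparse}(b) with $j=2^{i-3}$, taking for $X$ the set $U$ at the start of the stage. A vertex is the root of at most one quota job, and at most two switches are made at the root of a job. Therefore
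\[
\sigma_i\le2^{17-2i}(3m+\sigma_i)+2\big(640b\exp(-2^{i-6})+16n^{3/4}\big),
\]
and so $\sigma_i\le2^{20-i}b+2560b\exp(-2^{i-6})+64n^{3/4}$. There are $O(\ln\ln n)$ nonempty stages, all with $2^i\ge C_1/2$. Hence $\sum_i\sigma_i\le b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one} for small bias]
Maker can always follow the rule for an ordinary turn. By \eqref{e:few}, at most $16b$ jobs are started. So at most $48b$ vertices are reserved, and there are at most $96b$ emergency turns. A turn removes at most two tokens, so at least $100b$ tokens remain throughout the phase. It remains to bound the number $D$ of discards.

Consider a round that starts with $s$ tokens and $c$ cherries, and ends with $s'$ tokens and $c'$ cherries. Put $\Phi=c/s^{5/4}$ and $\Phi'=c'/(s')^{5/4}$. Since $s'\ge s-2$, Bernoulli's inequality gives $(s'/s)^{5/4}\ge1-\frac{5}{2s}$. After Breaker's turn, let $\Delta$ be the maximum degree of $G$, and let $g$ be the largest number of cherries containing one token. Then $g\ge3c/s$ and $g\ge\binom\Delta2$. Breaker adds at most $4b$ edges to $G$, and each lies in at most $2(\Delta-1)$ cherries. So he creates at most $8bs$ cherries, and also at most $8b\sqrt{2g}\le g/10+320b^2$.

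If Maker's turn is ordinary, she destroys at least $g$ cherries. Then
\[
c'\le c+320b^2-\frac{9g}{10}\le\Big(1-\frac5{2s}\Big)c+320b^2-\frac g{15},
\]
and hence
\[
\Phi'\le\Phi+\frac{320b^2}{(s')^{5/4}}-\frac{g}{15s^{5/4}}.
\]
A discarded token has degree at least $s-2$. In that case $g\ge\binom{s-2}2\ge s^2/3$, so the subtracted term is at least $b^{3/4}/45$. If the turn is an emergency, then
\[
\Phi'\le\Big(1-\frac1{40b}\Big)^{-1}\big(\Phi+8b^{3/4}\big).
\]

Now iterate these inequalities, starting from $\Phi=0$. Each additive term is multiplied by a factor between $1$ and $(1-\frac1{40b})^{-96b}<12$. The values of $s'$ at ordinary turns are distinct, and $\sum_{s>b}s^{-5/4}\le4b^{-1/4}$. As $\Phi$ is never negative,
\[
0\le12\big(1280b^{7/4}+768b^{7/4}\big)-Db^{3/4}/45,
\]
so $D\le2\cdot10^6b$. The phase therefore has at most $n+D+96b\le n+C_1b$ turns. Finally, the amount by which $\sum_v(2-d_F(v))$ exceeds the number of tokens rises only at a discard or a switch, and then by at most one. So at most $300b+D+96b\le C_1b$ vertices are open at the end.
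\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
At most $C_1b$ jobs are inherited from Phase~1. By (J3), the number $E$ of emergency turns satisfies $E\le6C_1b+12(3\cdot10^9k+E)/K$, which gives $E\le k$. The sum $\sum_v(2-d_F(v))$ starts at no more than $4C_1b\le k$. Step~1 adds $2002k$ to it, and switches do not change it.
\end{proof}

\subsection{The Proof of Lemma~\ref{l:quota}}

\begin{proof}
Define
\[
\phi(s)=\begin{cases}\max\{2e^{s/2}-1,\,0\}&\text{if }s\le0,\\ 1+s&\text{if }s\ge0.\end{cases}
\]
This function is nondecreasing, convex and $1$-Lipschitz, and it vanishes for $s\le-2$. Writing $\phi'$ for its right derivative, we have
\begin{align}
\phi(s)-\phi(s-2)&\ge\min\{\phi(s),1\}\ge2\phi'(s)-1&&\text{for all }s,\label{e:phi1}\\
\phi(s+\eta)&\ge(1+\eta)\phi(s)&&\text{for }s\le0\le\eta.\label{e:phi2}
\end{align}
Here \eqref{e:phi2} follows from convexity and the fact that $\phi'\ge\phi$ on $(-\infty,0]$.

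For $t\in\{0,\frac1L,\frac2L,\dots,L-2\}$, let $\Psi_t=\sum_{v\in V}\phi(y(v)-t)$. Suppose a hit raises $y(v)-t$ to $s$. By convexity and \eqref{e:phi1}, the hit and its random choice together change $\Psi_t$ in expectation by at most
\[
\frac{\phi'(s)}b-\frac{\phi(s)-\phi(s-2)}{2b}\le\frac1{2b}.
\]
The variance of this change is at most $2/b$. There are at most $4bn$ hits, so the partial sums of these changes, minus their conditional expectations, form a martingale of variance at most $8n$. By Kolmogorov's maximal inequality, it stays within $n^{2/3}$ of zero with probability $1-O(n^{-1/3})$. The same argument applies to the number of random marks. There are at most $L^2$ values of $t$. So with probability $1-o(1)$, in every period with $h$ hits:
\begin{enumerate}
\item[(i)] at most $\frac h{2b}+2n^{2/3}$ random marks are given;
\item[(ii)] for each $t$, the net change in $\Psi_t$ due to hits and random marks is at most $\frac h{2b}+2n^{2/3}$.
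\end{enumerate}
Assume this, and let $\Psi_t^*$ be the maximum of $\Psi_t$ over the phase. (We treat a hit and its random choice as a single event.)

Fix $t$ and a moment of the phase. Go back to just before the last greedy mark that was given when all heights were at most $t$, or to the start of the game if there is none. At this earlier moment all heights were at most $t$. If there have been $h$ hits since, then at least $\frac h{2b}-2$ greedy marks have since gone to vertices of height above $t$. By \eqref{e:phi1}, each of them lowered $\Psi_t$ by at least $1$. By (ii), $\Psi_t$ has therefore grown by at most $3n^{2/3}$. At the earlier moment we had $\Psi_t\le n$, and for $t>0$ also $\Psi_t\le\Psi_{t-1/L}/(1+1/L)$, by \eqref{e:phi2}. Thus
\[
\Psi_0^*\le n+3n^{2/3},\qquad \Psi_t^*\le\frac{\Psi^*_{t-1/L}}{1+1/L}+3n^{2/3}\quad(t>0).
\]
Since $\ln(1+1/L)\ge\frac1{L+1}$ and $ne^{-L}\le b$, it follows that
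\[
\Psi^*_{L-2}\le n(1+1/L)^{-L(L-2)}+3L^2n^{2/3}\le e^{3-L}n+o(b)\le21b.
\]

A vertex with $\tau=Lb$ hits and at most one mark has height at least $L-2$, so it contributes at least $1$ to $\Psi_{L-2}$. Hence there are never more than $21b$ such vertices, and
\[
0\le\sum_vq(v)-\sum_v\min\{\mu(v),2\}\le42b
\]
at all times. By (i), a period with $h$ hits contains at most $h/b+2n^{2/3}+1$ marks of the two kinds. The lemma follows.
\end{proof}

\subsection{The Proof of Lemma~\ref{l:sparse}}

\begin{proof}
It suffices to consider the final graph $H$. For an edge $e$ of $H$ and an end $v$ of $e$, let $a(e,v)$ be the number of hits that $v$ receives after the one from $e$. We may generate the random marks from an infinite sequence of independent coins for each vertex, revealing one coin per hit.

Fix a vertex $u$ and integers $0\le s<\tau$ and $0\le i\le L$. For $1\le r\le b$, define $I_r$ as follows. Put $I_r=1$ if the $(s+r)$-th hit of $u$ comes from an edge $e=uv_r$ of $H$, and the $ib$ coins of $v_r$ after the one for $e$ include at most two successes. Otherwise put $I_r=0$. A vertex with two marks leaves $U$, so $a(e,v_r)\ge ib$ implies $I_r=1$.

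The vertices $v_r$ are distinct. Condition on the play up to the choice of $e$, and on the whole coin sequences of the earlier vertices $v_{r'}$. This determines $I_1,\dots,I_{r-1}$, and leaves the distribution of the unrevealed coins of $v_r$ unchanged. So if $\xi$ is binomial with parameters $ib$ and $\frac1{2b}$, the conditional probability that $I_r=1$ is at most
\[
\Pr(\xi\le2)\le4\,\mathbb E\,2^{-\xi}=4\Big(1-\frac1{4b}\Big)^{ib}\le4e^{-i/4}.
\]
By the Azuma--Hoeffding inequality, $\sum_rI_r\le4be^{-i/4}+n^{2/3}$ except with probability at most $\exp(-n^{1/3})$. So with probability $1-o(1)$ this bound holds for all $u$, $s$ and $i$. Assume that it does.

Orient each edge $e$ of $H$ from $u$ to $v$ so that $a(e,u)\le a(e,v)$. For an integer $j\ge0$, call $e$ \emph{$j$-early} if $a(e,v)\ge jb$. The edges with tail $u$ and $\lfloor a(e,u)/b\rfloor=i$ lie among $b$ consecutive hits of $u$, and those that are $j$-early have $a(e,v)\ge\max\{i,j\}b$. No vertex has more than $Lb$ hits. So the number of $j$-early edges with tail $u$ is at most
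\begin{equation}\label{e:early}
\sum_{i=0}^{L}\big(4be^{-\max\{i,j\}/4}+n^{2/3}\big)\le4be^{-j/8}\sum_{i\ge0}e^{-i/8}+n^{3/4}\le40be^{-j/8}+n^{3/4}.
\end{equation}
Taking $j=0$ shows that all outdegrees are at most $41b$, which gives (a).

For (b), let $v$ have at least $3jb$ edges of $H$ to $X$. At most $jb$ of them have $a(e,v)<jb$, and at most $41b\le jb$ have tail $v$. So $v$ is the head of at least $jb$ edges that are $j$-early and have their tail in $X$. By \eqref{e:early} there are at most $16jb\,(40be^{-j/8}+n^{3/4})$ such edges in all, and (b) follows.
\end{proof}

\section{Verifying Maker's Strategy}\label{sec:verify}

Throughout this section we assume the conclusions of Theorem~\ref{t:one}, and hence those of Theorem~\ref{t:two}. Put $R=2003k$. At most $R$ vertices are reserved at any time, and at most $R$ are open at any time in Phase~2.

\begin{theorem}\label{t:win}
Maker never concedes, and she completes a Hamilton cycle.
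\end{theorem}

The proof rests on three lemmas.

\begin{lemma}\label{l:switch}
Whenever the strategy calls for a switch, Maker can make it without conceding.
\end{lemma}

\begin{lemma}\label{l:expander}
Step~2 takes at most $2\cdot10^9k$ ordinary turns. At its end $|S|\ge998k$, the graph $M[S]$ is connected, and every nonempty $X\subseteq S$ with $|X|\le k$ has more than $5|X|$ $M$-neighbours in $S\setminus X$.
\end{lemma}

\begin{lemma}\label{l:posa}
If $P$ is a longest proper path at some turn of Step~4, then more than $k^2/2$ pairs of vertices are the ends of a proper path on $V(P)$.
\end{lemma}

We also use the following estimate. Let $X$ be a set of at most $R$ vertices, each of which had $d_B\le3Kb$ at the start of Phase~2. Since $k=C_2b$ and $C_2$ is large, throughout the phase we have
\begin{equation}\label{e:inside}
e_B(X)\le3KbR+4\cdot10^9kb<k^2/2.
\end{equation}
This applies to $S_0$, and also to $W$, because a vertex is settled in Step~3 only while $d_B\le3Kb$.

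\begin{proof}[Proof of Theorem~\ref{t:win}]
By Theorems~\ref{t:one} and~\ref{t:two}, the limit of $2n$ rounds is not reached. By Theorem~\ref{t:one} and Lemma~\ref{l:switch}, Maker reaches Phase~2 and can make all her switches.

At the start of Step~1, all but $2C_1b$ vertices are closed, and they form at most $2C_1b$ subpaths of $F$. These contain $n/1002-O(b)$ disjoint subpaths on $1002$ vertices. By \eqref{e:few}, at most $n/2500$ of them contain a vertex with $d_B>10^4b$. As $k=o(n)$, Step~1 is possible. Step~2 is covered by Lemma~\ref{l:expander}.

The vertices of $S$ are isolated in $F$, so Step~3 starts with at most $2003k-2|S|\le7k$ jobs. At an ordinary turn, a root with $d_B>3Kb$ must have been open since the end of Phase~1, as every other root began its job with $d_B\le10^4b$. So there are at most $4C_1b\le k$ ordinary switches, in addition to at most $k$ emergency ones. Each switch starts at most one job, so at most $9k$ jobs occur in Step~3. They use at most $54k$ vertices of $S$. Since $54k+3Kb<|S|$, the required edge to $S$ is always available. The step ends after at most $55k$ ordinary turns.

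In Step~4, $\Gamma$ is connected, because $M[S]$ is connected and each vertex of $W\setminus S$ has a neighbour in $S$. By Lemma~\ref{l:posa} and \eqref{e:inside}, Maker can always move, and her move closes a longest proper path into a proper cycle. Suppose this cycle does not span $W$. Take an edge $xy$ of $\Gamma$ with $x$ on the cycle and $y$ off it. Delete an edge of the cycle at $x$ that is not a link, add $xy$, and add the link at $y$ if there is one. The result is a longer proper path. So Step~4 produces a proper Hamilton cycle within $|W|\le R$ turns. In all, the four steps use fewer than $3\cdot10^9k$ ordinary turns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorems~\ref{t:one}, \ref{t:two} and~\ref{t:win}, against any deterministic strategy of Breaker, Maker has a positive probability of winning within $n+C_1b+4\cdot10^9k\le n+Cb$ turns. So Breaker has no strategy that prevents such a win. As in~\cite{Kri11}, the game cut off after $n+Cb$ rounds is finite and has perfect information, and therefore Maker has a strategy that guarantees one.
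\end{proof}

\subsection{The Proof of Lemma~\ref{l:switch}}

The first part of the proof adapts the argument of Gebauer and Szab\'o~\cite{GS09} from vertices to jobs.

\begin{proof}
Suppose Maker is to switch at a vertex $v$ of a job $J$. We claim that
\begin{equation}\label{e:load}
\tau+\ell(J)\le n-Cb/2.
\end{equation}
At an ordinary turn this follows from (J2). Otherwise, let $J_1,\dots,J_T=J$ be the jobs chosen in the emergency turns since the last ordinary turn. By (J4), $T\le12R$. Let $\mathcal A_i$ be the set $\{J_i,\dots,J_T\}$ and put $g=|\mathcal A_1|\le12R$. Let $p_i$ be the average danger of the jobs in $\mathcal A_i$ just before the $i$-th of these turns, where a job not yet started has danger $0$. Then $p_1\le(K+2)b$ and $p_T=\partial(J)$.

If $\mathcal A_{i+1}=\mathcal A_i$, then Maker lowers the total danger of this set by $2b$ and Breaker raises it by at most $2b$. So $p_{i+1}\le p_i$. Otherwise $\mathcal A_{i+1}=\mathcal A_i\setminus\{J_i\}$, and removing $J_i$ does not raise the average, as $J_i$ had maximum danger. In this case let $r=|\mathcal A_{i+1}|$, and let $e_r$ be the number of edges in Breaker's next turn with both ends in jobs of $\mathcal A_{i+1}$. Then $p_{i+1}\le p_i+(b+e_r)/r$.

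Each $r\in\{1,\dots,g-1\}$ arises exactly once. The sets $\mathcal A_i$ are nested, so by (J1) the edges counted by $f_r=e_1+\dots+e_r$ lie within a set of $3r$ vertices. Thus $f_r\le9r^2/2$, and
\[
\sum_{r=1}^{g-1}\frac{e_r}r=\frac{f_{g-1}}g+\sum_{r=1}^{g-1}\frac{f_r}{r(r+1)}\le9g.
\]
Since $C$ is large in terms of $C_2$, we obtain
\[
\ell(J)\le p_T+12b\le(K+14)b+b(1+\ln g)+9g\le b\ln b+(C/2-1)b.
\]
If $b$ is large, then $\tau\le b\ln(n/b)+b$, and so $\tau+\ell(J)\le b\ln n+Cb/2\le n-Cb/2$. If $b$ is small, then $b\ln b\le n/2$, and so $\tau+\ell(J)\le3n/4+o(n)$. This proves \eqref{e:load}.

Next we count Maker's options. At most $R$ open vertices $w\ne v$ have $vw\notin B$. In Phase~2 this is clear, and in Phase~1 there is at most one, since no join at $v$ is possible. So at least $n-1-d_B(v)-R$ closed vertices $w$ have $vw\notin B$. Each has a neighbour in $F$ on a permitted side, and no vertex arises in this way from more than two of them. After removing the reserved vertices, at least
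\[
\tfrac12\big(n-1-d_B(v)-3R\big)
\]
choices for $w'$ remain. If $d_B(v)\le3n/4$, this exceeds $n/25$. By \eqref{e:few}, some choice then has $d_B(w')\le100b$, and $w'$ is released.

Suppose instead that $d_B(v)>3n/4$. A vertex of $J$ other than the root had $d_B\le n/2$ when it was added, and at that time $\tau+\ell(J)>3n/4$. By \eqref{e:load}, its degree has since grown by less than $n/4$. So $v$ is the root, and $d_B(v)\le\tau+\ell(J)\le n-Cb/2$. There are thus more than $8b$ choices for $w'$. By \eqref{e:few}, one of them has $d_B(w')\le n/2$, as required.
\end{proof}

\subsection{The Proofs of Lemmas~\ref{l:expander} and~\ref{l:posa}}

\begin{proof}[Proof of Lemma~\ref{l:expander}]
By \eqref{e:inside}, there are more than $k^2/2$ free edges between the two sets of any bad pair. As $S_0$ spans fewer than $10^6k^2/2$ edges, some free edge destroys at least a $10^{-6}$ fraction of the bad pairs. After $2\cdot10^9k$ ordinary turns, at most $3^{1000k}e^{-2000k}<1$ bad pairs would remain. This bounds the length of the step.

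The rest is a standard way of extracting an expander. Each emergency turn stops at most one vertex of $S_0$ from being isolated in $F$, so $|S_1|\ge999k$. At most $12k$ vertices of $S_1$ are in $Z$ or adjacent to it. Since there is no bad pair, it follows that $|Z|<k$, and so $|S|\ge998k$. If a nonempty $X\subseteq S$ with $|X|\le k$ had at most $5|X|$ neighbours in $S\setminus X$, then $Z\cup X$ would contradict the choice of $Z$. In particular, every component of $M[S]$ has more than $k$ vertices. Two components would contain a bad pair, so there is only one.
\end{proof}

The last lemma is P\'osa's argument~\cite{Pos76}, with the rotations limited as in~\cite{B+20}.

\begin{proof}[Proof of Lemma~\ref{l:posa}]
Every neighbour of an end of a longest proper path lies on that path. Otherwise we could append the neighbour, together with its link if it has one.

Fix an end $u$ of $P$. Consider a proper path on $V(P)$ from $u$ to $x$, and an edge $xy$ of $\Gamma$ not on this path, with $y\in S$. Let $z$ be the vertex after $y$ on the way to $x$. Replacing $yz$ by $xy$ gives a path from $u$ to $z$. It is proper, because no link meets $S$. Call this a \emph{rotation}. Let $X$ be the set of ends other than $u$ of the paths obtained from $P$ by zero or more rotations. Let $Y$ be the set of vertices of $S$ that are in $X$ or adjacent to $X$ in $\Gamma$.

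We claim that each $y\in Y$ is in $X$ or is next to a vertex of $X$ on $P$. Suppose not, and let $x\in X$ be adjacent to $y$. An edge deleted by a rotation has an end in $X$, so no edge of $P$ at $y$ is ever deleted. Hence $y$ has the same neighbours on every path obtained as it has on $P$. Rotating a path that ends at $x$ with the edge $xy$ now puts one of these neighbours into $X$, a contradiction. Since $X$ contains an end of $P$, the claim gives $|Y|<3|X|$.

Suppose $|X|\le k$. Lemma~\ref{l:expander} gives $|Y|\ge6|X\cap S|$. The vertices of $W\setminus S$ were given disjoint sets of six neighbours in $S$, so also $|Y|\ge6|X\setminus S|$. Thus $|Y|\ge3|X|$, a contradiction. Therefore $|X|>k$. Repeating the argument with each $x\in X$ as the fixed end gives more than $k^2/2$ pairs.
\end{proof}

\section{Breaker's strategy}\label{sec:breaker}

A larger bias never hurts Breaker, so in proving Theorem~\ref{t:breaker} we may take $b=\lceil n/(\ln n+\gamma+d-\epsilon)\rceil$. Put $\delta=1/\ln n$ and $r=\lceil(\ln n)^4\rceil$.

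\begin{lemma}\label{l:colour}
The edges of $K_n$ can be coloured with $r$ colours so that, for every colour and every set $A$ of at least $b/2$ vertices:
\begin{enumerate}
\item[(a)] $A$ spans at most $(1+\delta)\frac{|A|^2}{2r}$ edges of that colour;
\item[(b)] all but at most $\sqrt n$ vertices of $A$ have at least $(1-\delta)\frac{|A|}r$ edges of that colour inside $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Colour the edges independently and uniformly at random, and fix a colour and a set $A$. By Chernoff's bound, (a) fails with probability $\exp(-\Omega(\delta^2b^2/r))$. If (b) fails, then some $Y\subseteq A$ of size $\lceil\sqrt n\rceil$ sends at most $(1-\delta)|Y||A|/r$ edges of the colour to $A\setminus Y$. The expected number is $(1-o(\delta))|Y||A|/r$, so for a given $Y$ this has probability $\exp(-\Omega(\delta^2b\sqrt n/r))$. Both probabilities are $o(4^{-n}/r)$, and a union bound completes the proof.
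\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:breaker}]
Fix such a colouring. For $0\le i\le r$, let
\[
\kappa_i=\Big(\frac1n+i\theta\Big)^{-1},\qquad\text{where }\theta=\frac{1+3\delta}{rb}.
\]
Then $\kappa_0=n$ and $\kappa_r=(1+o(1))b$. Breaker constructs sets $V=A_0\supseteq A_1\supseteq\dots\supseteq A_r$ with $|A_i|=\lceil\kappa_i\rceil$, such that no edge of Maker meets $A_i$ at the time it is chosen.

Given $A_{i-1}$, he claims all free edges of colour $i$ inside it, completing his last turn arbitrarily. By Lemma~\ref{l:colour}(a), this takes at most $(1+\delta)\frac{|A_{i-1}|^2}{2rb}+1$ rounds. He then removes the vertices that Maker has touched in these rounds, and the exceptional vertices of Lemma~\ref{l:colour}(b). Since $\theta n=o(\delta)$ and $\sqrt n=o(\delta b/r)$, the number removed is at most
\[
(1+\delta)\frac{|A_{i-1}|^2}{rb}+2+\sqrt n\le(1+2\delta)\frac{\kappa_{i-1}^2}{rb}-1\le\frac{\theta\kappa_{i-1}^2}{1+\theta\kappa_{i-1}}-1=\kappa_{i-1}-\kappa_i-1.
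\]
So he can choose $A_i$ from the remaining vertices.

Let $m=|A_r|$. For each $i$, Breaker owns every edge of colour $i$ from a vertex of $A_r$ to $A_{i-1}$. Hence $A_r$ is a clique of $B$, and each $v\in A_r$ satisfies
\begin{equation}\label{e:start}
d_B(v)\ge\frac{1-\delta}r\sum_{i=0}^{r-1}\kappa_i\ge\frac{1-\delta}{r\theta}\ln\frac n{\kappa_r}=b\Big(\ln\frac nm-o(1)\Big),
\end{equation}
where we used $\delta\ln(n/m)=o(1)$.

Breaker now plays the box game of~\cite{CE78}. Call the vertices of $A_r$ \emph{candidates}. Their sets of free edges are disjoint, so each turn of Maker touches at most one of them. In each of his turns, Breaker claims $b$ edges at the candidates, keeping the numbers of new edges at any two of them within one of each other. After Maker's reply he drops one candidate, namely the one she touched if there is one. He continues until he has played a turn with a single candidate $v$. If $d=1$, he then plays one more turn at $v$.

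If a candidate ever runs out of free edges, its degree in $M$ is at most $d$ and we are done. Suppose this never happens. A turn with $j$ candidates raises their average number of new edges by $b/j$, and dropping one of them lowers the average by at most $1/(j-1)$. So the number of new edges at $v$ is at least
\[
(b-1)\sum_{j=1}^m\frac1j+db=b\big(\ln m+\gamma+d-o(1)\big).
\]
Together with \eqref{e:start}, this gives $d_B(v)\ge b(\ln n+\gamma+d-o(1))>n$, which is impossible.
\end{proof}

\end{document}
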